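# The tensor product of reciprocity sheaves is associative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rülling, Sugiyama and Yamazaki defined a tensor product of reciprocity sheaves, but obtained only a lax monoidal structure. We prove that over every perfect field their product is associative and admits an internal Hom. Following Koizumi, we treat maps out of the product as symbols with bounded ramification. We show that boundedness is automatic in characteristic 0, and that in characteristic $p$ it is equivalent to uniformity under partial Frobenius maps. Resolution of singularities is not used.

## 1. Introduction

Let $k$ be a perfect field and $(\mathbf{NST},\otimes)$ the category of Nisnevich sheaves with transfers. The subcategory $\mathbf{RSC}$ of reciprocity sheaves [KSY1, KSY2] contains Voevodsky's $\mathbb A^1$-invariant sheaves, the smooth commutative group schemes, and the absolute differential forms $\Omega^q$.

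### The problem and previous results

Rülling, Sugiyama and Yamazaki [RSY] constructed products $(F_1,\dots,F_r)_{\rm RSC}$ and canonical surjections
$$(F_1,F_2,F_3)_{\rm RSC}\longrightarrow((F_1,F_2)_{\rm RSC},F_3)_{\rm RSC}.$$
They left open whether these are isomorphisms. For this reason the twists of a reciprocity sheaf in [MS] and [BRS] are defined recursively. Write $F\odot G=(F,G)_{\rm RSC}$.

The best results I know concern special factors.

* On $\mathbb A^1$-invariant sheaves the product is Voevodsky's, so it is associative there [RSY].
* For particular choices of moduli, [RSY] identifies the product of two copies of $\mathbb G_a$ with $\mathbb G_a\oplus\Omega^1$ in characteristic $\ne2$. It identifies the product of $\mathbb G_a$ and $q$ copies of $\mathbb G_m$ with $\Omega^q$ in characteristic $\neq2,3,5$.
* Koizumi [K] extended the latter result to characteristics 3 and 5. Koizumi and Miyazaki [KM] proved a de Rham–Witt version.
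* Merici and Saito [MS] proved cancellation for twisting by $\mathbb G_m$.

To my knowledge, general associativity has remained open in every characteristic. Apart from [K], the literature is cited from memory.

### New results

**Theorem A.** *Let $k$ be any perfect field. For $F_1,\dots,F_r\in\mathbf{RSC}$ and any partition $\{1,\dots,r\}=I_1\sqcup\dots\sqcup I_s$, the canonical map*
$$(F_1,\dots,F_r)_{\rm RSC}\to\big((F_i:i\in I_1)_{\rm RSC},\dots,(F_i:i\in I_s)_{\rm RSC}\big)_{\rm RSC}$$
*is an isomorphism. The product $\odot$ makes $\mathbf{RSC}$ a closed symmetric monoidal category with unit $\mathbb Z$. In particular, $\odot$ is right exact in each variable.*

A *symbol* is a morphism $\varphi:F_1\otimes\dots\otimes F_r\to H$ with $F_i,H\in\mathbf{RSC}$. It is *bounded* if $\varphi(a_1\boxtimes\dots\boxtimes a_r)$ has modulus $\mathcal V_1\boxtimes\dots\boxtimes\mathcal V_r$ whenever each $a_i$ has modulus $\mathcal V_i$.

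In characteristic $p$, let $V^{[j]}$ be the scheme $V$ with its $k$-structure twisted so that the absolute Frobenius $\mathrm{Fr}^j:V^{[j]}\to V$ is a $k$-morphism. We twist modulus pairs and correspondences in the same way, keeping the underlying divisors and cycles. Put $a^{[j]}=(\mathrm{Fr}^j)^*a$.

**Theorem B.** *In characteristic 0, every symbol is bounded. In characteristic $p$, choose sets of sections $\mathcal S_i$ generating $F_i$ in $\mathbf{NST}$. Then $\varphi$ is bounded if and only if the following holds.*

**(U)** *For all $a_i\in F_i(V_i)$ in $\mathcal S_i$, there are proper modulus pairs $\mathcal V_i$ with interiors $V_i$ such that $\varphi(\boxtimes_i a_i^{[j_i]})$ has modulus $\boxtimes_i\mathcal V_i^{[j_i]}$ for all $j_1,\dots,j_r\ge0$.*

The moduli in (U) may be arbitrarily large, and only generators are tested. This is why boundedness descends to quotients, which gives Theorem A. Section 7 deduces a Künneth formula and computes several products.

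### Method and credit

The starting point is Koizumi's principle that factoring through the product, bounded ramification, and Weil reciprocity are equivalent conditions on a symbol [K, Theorem 3.5]. He then forces relations on symbols using purity and blow-ups of surfaces. We use purity on a blow-up chart $t=s_1s_2$ to force boundedness itself (§4).

We measure ramification by dilatations and characteristic forms. This idea is due to Abbes and T. Saito, and for reciprocity sheaves to Rülling and S. Saito [RS2]. As I recall it, the comparison theorem in [RS2] assumes a normal crossings compactification, so §3 proves what we need directly.

## 2. Quoted results

### 2.1. Moduli and the product

We use the standard formalism recalled in [K, §1]. A proper modulus pair $\mathcal V=(\bar V,R)$ consists of a proper scheme and an effective Cartier divisor with smooth interior $V=\bar V\setminus|R|$. The product $\boxtimes$ adds the pulled-back divisors.

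A section $a\in F(V)$ *has modulus* $\mathcal V$ if $i_0^*\Gamma^*a=i_1^*\Gamma^*a$ for every smooth $S$ and every admissible correspondence $\Gamma:(S\times\mathbb P^1,S\times\infty)\to\mathcal V$. Such sections form a presheaf $\tilde F$ on proper modulus pairs and admissible correspondences. It is the largest cube-invariant subpresheaf of $\mathcal V\mapsto F(V)$.

A sheaf lies in $\mathbf{RSC}$ if every section has a modulus. This category is closed in $\mathbf{NST}$ under direct sums, subobjects and quotients, the last by [S, Theorem 0.1].

Let $h_0^\square$ denote the maximal cube-invariant quotient, and write $\omega$ for the functor $\omega_!^{\rm Nis}$ from modulus presheaves to $\mathbf{NST}$. We use these facts:

* $\omega$ is monoidal and is left adjoint to $F\mapsto(\mathcal V\mapsto F(V))$.
* $\omega$ sends cube-invariant presheaves into $\mathbf{RSC}$, and $\omega\tilde F=F$ for $F\in\mathbf{RSC}$.
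* $h_0^\square(\bigotimes G_i)=h_0^\square(\bigotimes h_0^\square G_i)$.

By definition, $(F_1,\dots,F_r)_{\rm RSC}=\omega h_0^\square(\bigotimes\tilde F_i)$.

**Lemma 2.1.** *The sheaf $(F_1,\dots,F_r)_{\rm RSC}$ is a quotient of $\bigotimes F_i$, and a symbol factors through it if and only if it is bounded. For any partition $(I_l)$, a bounded symbol factors through $\bigotimes_l(F_i:i\in I_l)_{\rm RSC}$.*

*Proof.* The quotient assertion holds because $\omega$ is monoidal and right exact. A symbol is adjoint to a map from $\bigotimes\tilde F_i$ to $\mathcal V\mapsto H(V)$. This map factors through $h_0^\square$ exactly when it lands in $\tilde H$. Exterior products generate its source, so this is boundedness. For the last assertion, apply $\omega$ to the surjection $\bigotimes_l h_0^\square(\bigotimes_{i\in I_l}\tilde F_i)\to h_0^\square(\bigotimes_i\tilde F_i)$. ∎

### 2.2. Purity

A *test ring* is a henselian local $k$-algebra that is ind-étale over a smooth $k$-algebra. It is regular and noetherian. A *test field* is a test ring that is a field; finitely generated extensions of $k$ are examples. We write $A\{T_1,\dots,T_n\}$ for the henselization of $A[T_1,\dots,T_n]$ at $(\mathfrak m_A,T_1,\dots,T_n)$. Sheaves and transfers extend to these rings and their localizations by colimits.

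Let $H\in\mathbf{RSC}$. By Saito's purity theorem [S, Theorem 0.2], $H$ is unramified (see [K, §1.5]). Nisnevich descent and passage to colimits give:

**(P)** For a test ring $A$ and $0\neq g\in A$, we have $H(A)\subset H(A[1/g])\subset H(\operatorname{Frac}A)$. An element of $H(A[1/g])$ lies in $H(A)$ if its image lies in $H(A_{\mathfrak p}^h)$ for each height one prime $\mathfrak p\ni g$. The same holds on smooth schemes.

### 2.3. Weil reciprocity and local symbols

Curves are regular, integral and projective over a test field $E$. For a section $b$ on an open subset of a curve and a zero-cycle on that subset, put
$$b\Big(\sum n_PP\Big)=\sum n_P\operatorname{Tr}_{E(P)/E}b(P).$$
By (P), the definition of a modulus can be tested over function fields. This gives the standard criterion [KSY2]:

**(W)** A section $a\in H(V)$ has modulus $(\bar V,R)$ if and only if $(\rho^*a)(\operatorname{div}f)=0$ for all curves $C$ over finitely generated fields, all $k$-morphisms $\rho:C\to\bar V$ with image not contained in $|R|$, and all nonzero rational functions $f\equiv1\bmod\rho^*R$.

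A *germ over $E$* is an $E$-algebra $B=\mathcal O^h_{C,P}$, with $P$ a closed point of a curve. Put $L=\operatorname{Frac}B$. There are bilinear Rosenlicht–Serre local symbols
$$(\ ,\ )_{B/E}:H(L)\times L^\times\to H(E),$$
invariant under $E$-isomorphisms, with the following properties [IR, KSY1, RS1].

* **(S1)** If $b\in H(B)$, then $(b,f)=v(f)\operatorname{Tr}_{E(P)/E}b(P)$.
* **(S2)** If $b\in H(E(C))$ and $f\in E(C)^\times$, then $\sum_P(b,f)_P=0$.
* **(S3)** For a finite extension of germs $B\subset B'$, we have $(\operatorname{Tr}b',f)_{B/E}=(b',f)_{B'/E}$ and $(b,Nf')_{B/E}=(b,f')_{B'/E}$. For a finite extension $E\subset E'\subset B$, we have $(\ ,\ )_{B/E}=\operatorname{Tr}_{E'/E}(\ ,\ )_{B/E'}$.
* **(S4)** Suppose $a$ has modulus $(\bar V,R)$ and $\rho:\operatorname{Spec}B\to\bar V$ sends the generic point into $V$. Then $(\rho^*a,1+\mathfrak m_B^n)=0$ for $n\ge\max(1,v(\rho^*R))$.

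Applying (S1) and (S2) on $\mathbb P^1_E$ gives, for $\alpha\in H(\mathbb A^1_E)$ and $c\in E^\times$,
$$(\alpha(1/T),\,c+T)_{E\{T\}/E}=\alpha(0)-\alpha(-1/c).\tag{1}$$

## 3. Levels

Fix $H\in\mathbf{RSC}$. A *chart* is a smooth affine scheme $X$ with an étale map $\pi:X\to\mathbb A^N$. For a test ring $A$, a point $x\in X(A)$ and $v\in\mathfrak m_A^{\oplus N}$, let $x+v$ be the unique point with coordinates $\pi(x)+v$ and the same reduction as $x$. It is congruent to $x$ modulo the entries of $v$.

**Definition 3.1.** Let $\tau$ be a function on a smooth scheme $X$. Points $x,x'\in X(A)$ are *$\tau$-close* if
$$\tau(x)A=\tau(x')A\ne0\qquad\text{and}\qquad x\equiv x'\bmod\tau(x).$$
A section $h\in H(X[1/\tau])$ is *$\tau$-controlled* if $h(x')-h(x)\in H(A)$ for all test rings $A$ and all $\tau$-close pairs.

This property is preserved when $h$ and $\tau$ are pulled back along a morphism.

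Suppose that $X$ is a chart and $\tau$ is a monomial in its coordinates. The scheme
$$\{(x,z,x')\in X\times\mathbb A^N\times X:\ \pi(x')=\pi(x)+\tau(x)z\}$$
is étale over $X\times\mathbb A^N$. Within its divisor $\tau(x)=0$, the locus $x=x'$ is open and closed. Remove the rest of that divisor, and also the zeros of the regular function $\tau(x')/\tau(x)$. Call the resulting smooth scheme $W_\tau$.

The $A$-points of $W_\tau$ with $\tau(x)\ne0$ are exactly the $\tau$-close pairs. Put $\delta h=h(x')-h(x)\in H(W_\tau[1/\tau])$.

**Lemma 3.2.** *The following are equivalent:*

1. *$h$ is $\tau$-controlled.*
2. *$h$ is $\tau$-controlled near each generic point of $\{\tau=0\}$.*
3. *$\delta h\in H(W_\tau)$.*

*Proof.* The implications (3)⇒(1)⇒(2) are clear. Since $W_\tau\to X$ is smooth, the generic points of $\{\tau=0\}$ in $W_\tau$ lie over those in $X$. Apply (2) to their henselian local rings and use (P) to get (3). ∎

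Now write the coordinates as $(t,u_1,\dots,u_d)$ and put $D=\{t=0\}$. The *level* $\ell(h)$ of $h\in H(X[1/t])$ is the least $n\ge1$ such that $h$ is $t^n$-controlled. It is then $t^{n'}$-controlled for all $n'\ge n$.

For $n\ge2$, the divisor $t=0$ in $W_{t^n}$ is $D\times\mathbb A^{d+1}$. If $\ell(h)\le n$, define $\chi_n\in H(D\times\mathbb A^{d+1})$ by restricting $\delta h$. Thus, when $0\ne t(x)\in\mathfrak m_A$,
$$h(x+t(x)^nz)-h(x)\in H(A)\quad\text{has reduction}\quad\chi_n(\bar x;\bar z).\tag{2}$$
Performing two such translations in succession shows that $\chi_n(\eta;z)$ is additive in $z$ at points over test fields. Here we use $t(x')/t(x)\equiv1\bmod\mathfrak m_A$, which holds since $n\geq 2$.

A *transversal arc* is a point $\gamma\in X(E\{T\})$, with $E$ a test field, such that $t(\gamma)$ is a uniformizer.

**Proposition 3.3.** *For $n\ge1$ the following are equivalent.*

*(a) $\ell(h)\le n$.*

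*(b) $\ell(h)\le n+1$ and $\chi_{n+1}=0$.*

*(c) $(h(\gamma),1+T^nE\{T\})=0$ for every transversal arc $\gamma$.*

*Proof.* (a)⇒(b). The map $W_{t^{n+1}}\to W_{t^n}$ given by $z\mapsto tz$ sends the divisor $t=0$ into the section $\{(x,0,x)\}$. On that section $\delta h$ vanishes.

(b)⇒(c). Let $b=h(\gamma)$ and $f\in1+T^nE\{T\}$. The $E$-automorphism $\sigma:T\mapsto Tf$ is the identity modulo $T^{n+1}$. By (2), $\sigma b-b$ lies in $H(E\{T\})$ and has zero reduction. By (S1),
$$(b,Tf)=(\sigma b,\sigma T)=(b,T).$$
Hence $(b,f)=0$.

(c)⇒(a). Let $\eta$ be a generic point of $D$. Put $K=k(\eta)(\mu_1,\dots,\mu_d)$, with the $\mu_i$ indeterminates, and
$$\gamma(T)=\eta+(T,\mu_1T,\dots,\mu_dT).$$
Put $A=K(z)\{s\}$, $K'=\operatorname{Frac}A$ and $s'=s+s^nz$.

The pair $\gamma(s),\gamma(s')$ defines a map $\operatorname{Spec}A\to W_{t^n}$. It sends the closed point to $(\eta;z,\mu_1z,\dots,\mu_dz)$, the generic point of $\{t=0\}$ over $\eta$. It induces an isomorphism of residue fields and sends $t$ to $s$. It therefore identifies $A$ with the henselian local ring at that point. By (P), it suffices to show
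$$h(\gamma(s'))-h(\gamma(s))\in H(A).\tag{3}$$

Choose a curve $C/K$ and a rational point $P$ with local parameter $T$, so that $\mathcal O^h_{C,P}=K\{T\}$ and $h(\gamma)$ comes from $b\in H(U)$ for an open $U\subset C\setminus P$. The curve $C_{K'}$ is regular and integral, because $K'/K$ is separable and $C$ has a rational point. Apply (c) over $K'$ at $P$, and (S4) at the other points outside $U$. By (S1) and (S2), there is an effective divisor $M$ on $C$, with support $C\setminus U$ and multiplicity $n$ at $P$, such that
$$b(\operatorname{div}g)=0\quad\text{for all }g\in K'(C)^\times\text{ with }g\equiv1\bmod M_{K'}.\tag{4}$$

Let $\Sigma,\Sigma'\subset C_A$ be the sections through $P$ given by $T=s$ and $T=s'$. At the closed point over $P$ they have the local equations
$$g_0=(T-s)\big(1+z(T^{n-1}+T^{n-2}s+\dots+s^{n-1})\big)=T-s'+zT^n,\qquad g_0'=T-s'.$$
Indeed, the second factor of $g_0$ is a unit there.

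In the semilocal ring of $C_A$ at the closed points of $M_A$, choose equations $G,G'$ for $\Sigma,\Sigma'$. Units of $\mathcal O(M_A)$ lift to this ring. We may therefore arrange that $G/g_0\equiv G'/g_0'\equiv1\bmod T^n$ at $P$, and that $G\equiv G'\equiv1$ on the rest of $M_A$.

Then $g=G'/G$ satisfies $g\equiv1\bmod M_{K'}$, and $\operatorname{div}g=\Sigma'-\Sigma+Z$, where $|Z|$ avoids the closed points of $M_A$. So $|Z|$ is disjoint from $M_A$ and does not contain the irreducible special fibre. It is therefore finite over $A$, and $Z$ is a finite correspondence from $\operatorname{Spec}A$ to $U$. By (4), the difference in (3) equals $-Z^*b\in H(A)$. ∎

**Corollary 3.4.** *Suppose $h=\rho^*a$, where $a$ has modulus $(\bar V,R)$ and $\rho:X\to\bar V$ satisfies $\rho^*R\le nD$ with $n\ge1$. Then $\ell(h)\le n$. Every section has finite level.*

*Proof.* The first claim follows from (S4) and Proposition 3.3. For the second, choose a modulus $(\bar V,R)$ for $h$. The inclusion $X[1/t]\to\bar V$ extends near the generic points of $D$, and Lemma 3.2 applies. ∎

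Criterion (W) also involves points with inseparable residue field. We cannot remove these by base change, because $H(E)\to H(\bar E)$ need not be injective. We deform them instead.

**Proposition 3.5.** *Suppose $\ell(h)\le n$. Let $B$ be a germ over a finitely generated field $E$, and let $x\in X(B)$ be such that $t(x)$ is a uniformizer. Then $(h(x),f)_{B/E}=0$ for all $f\in1+\mathfrak m_B^n$.*

*Proof.* Write $t$ for $t(x)$ and $E'$ for the residue field of $B$. If $E'/E$ is separable, then $B=E'\{t\}$, and the claim follows from Proposition 3.3 and (S3). This case works over any test field.

*The deformation.* In general, assume $f\ne1$ and put $e=v(f-1)\ge n$. Choose a separating transcendence basis $g_1,\dots,g_q$ of $E/k$. Choose $v_1,\dots,v_q\in B$ lifting one of $E'/k$. Hensel's lemma gives a local homomorphism
$$\Lambda=E\{s,\lambda\}\longrightarrow\Lambda'=B\{\lambda\},\qquad g_i\mapsto g_i+\lambda v_i,\quad s\mapsto f-1,\quad\lambda\mapsto\lambda,$$
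which induces the given inclusion $E\subset B$ modulo $\lambda$.

This map is the henselization of a map essentially of finite type whose closed fibre is finite over $E$. Hence it is finite. It is flat because both rings are regular of dimension two. In $\Lambda'$, the element $s$ is a unit times $t^e$.

The induced map $\Lambda/s=E\{\lambda\}\to\Lambda'/t=E'\{\lambda\}$ is generically étale. Indeed, write $d\bar g_i=\sum_j J_{ij}\,d\bar v_j$ with $J_{ij}\in E'$. The Jacobian determinant is then $\det(J+\lambda I)\neq0$.

Spread this out to a finite flat map $\nu:Z'\to Z$ of smooth affine schemes and a map $Z'\to X$. We can arrange that:

* $Z$ is a chart with first coordinate $s$;
* $s$ is a unit times $t^e$ on $Z'$;
* $\{t=0\}\to\{s=0\}$ is étale over a dense open subset.

Put $b=\nu_*(h|_{Z'[1/t]})\in H(Z[1/s])$.

*We claim that $\ell(b)=1$.* By Lemma 3.2, to prove this we may shrink $Z$ so that $\{t=0\}\to\{s=0\}$ is étale. Let $\gamma\in Z(K\{T\})$ be a transversal arc. The pullback of $Z'$ along $\gamma$ is $\coprod\operatorname{Spec}B_j$, with each $B_j$ local and finite flat over $K\{T\}$. Each $B_j/t$ is a separable field extension of $K$, so $B_j$ is a germ with uniformizer $t$. For $g\in1+TK\{T\}\subset1+t^eB_j$, property (S3) and the separable case give
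$$(b(\gamma),g)=\sum_j(h|_{\operatorname{Frac}B_j},g)_{B_j/K}=0.$$
Proposition 3.3 proves the claim.

Finally, $\lambda=0$ defines a transversal arc $\gamma_0\in Z(E\{s\})$ on the original $Z$. The pullback of $Z'$ along it is $\operatorname{Spec}B$. By (S3) and Proposition 3.3,
$$(h(x),f)_{B/E}=(b(\gamma_0),1+s)=0.\qquad∎$$

## 4. Ramification on a product

Let $X$ be a chart with coordinates $(t,u_1,\dots,u_d)$, let $Y$ be a chart of dimension $d'$, and let $h\in H(X[1/t]\times Y)$. Its level $\ell(h)$ is taken on $X\times Y$.

The *partial level* $\ell_X(h)$ is the least $m\ge1$ such that
$$h(x',y)-h(x,y)\in H(A)$$
for all test rings $A$, all $t^m$-close $x,x'\in X(A)$, and all $y\in Y(A)$. Clearly $\ell_X(h)\le\ell(h)$.

In characteristic $p$, since $X\to\mathbb A^{d+1}$ is étale, $X^{[j]}$ is the chart obtained by adjoining $p^j$-th roots of all coordinates. Let $h_j$ be the pullback of $h$ under $\mathrm{Fr}^j\times\mathrm{id}_Y$. Its level is measured with respect to $t^{1/p^j}$.

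**Theorem 4.1.** *If $\ell_X(h)<\ell(h)$, then $k$ has characteristic $p>0$ and $\ell(h_j)=p^j\ell(h)$ for all $j\ge0$.*

For example, if $p>2$, the section $y/t^p$ of $\mathbb G_a$ has partial level $2$ and level $p$.

*Proof.* Put $n=\ell(h)\ge2$, so that $\ell_X(h)\le n-1$. Write the characteristic form as $\chi_n(\eta,y;z,w)$, where $z$ is the $X$-direction and $w$ the $Y$-direction. Define $\xi\in H(D\times Y\times\mathbb A^{d'})$ by
$$\xi(\eta,y;w)=\chi_n(\eta,y;0,w).$$
Below, $(\eta,y)$ is a point of $D\times Y$ over a test field $E$, and $A=E\{s_1,s_2\}$.

**Step 1: $\xi\ne0$.** For $z\in E^{d+1}$, put $x=\eta+(s_1,0)$ and
$$\Delta=h(x+s_1^{n-1}s_2z,\,y)-h(x,y).$$
Since $\ell_X(h)\le n-1$, we have $\Delta\in H(A)$. Setting $s_2=0$ shows that its value at the closed point is zero. Setting $s_2=s_1$ shows that this value is $\chi_n(\eta,y;z,0)$. By additivity, $\chi_n(\eta,y;z,w)=\xi(\eta,y;w)$. Proposition 3.3 gives $\chi_n\neq0$, so $\xi\ne0$.

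**Step 2: a relation forced by purity.** Let
$$\alpha\in1+s_1^{n-1}E\{s_1\},\qquad\beta\in s_1^{n-1}E\{s_1\}^{\oplus d},\qquad v\in E\{s_1\}^{\oplus d'}.$$
We claim that
$$\xi\Big(\eta+\beta,\,y;\ \frac{v}{(s_1\alpha)^n}\Big)-\xi\Big(\eta,\,y;\ \frac v{s_1^n}\Big)\in H(E\{s_1\}).\tag{5}$$
Put $x=\eta+(s_1s_2,0)$, $x'=\eta+(s_1s_2\alpha,\beta)$ and $y'=y+s_2^nv$. Consider the mixed difference
$$\Theta=h(x',y')-h(x',y)-h(x,y')+h(x,y)\in H(A[1/s_1s_2]).$$

Over $A^h_{(s_1)}$, the points $x,x'$ are $t^{n-1}$-close. Grouping the terms with equal second argument shows that $\Theta$ is regular there.

Over $A^h_{(s_2)}$, the points $(x,y),(x,y')$ are $t^n$-close, and so are $(x',y),(x',y')$. Grouping the terms with equal first argument shows that $\Theta$ is regular there too.

By (P), $\Theta\in H(A)$. By (2), its restriction to $s_2=0$ is the expression in (5). This proves the claim.

We also record that (1) and additivity give, for $w\in E^{d'}$ and $c\in E^\times$,
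$$(\xi(\eta,y;cw/T),\,c+T)=\xi(\eta,y;w).\tag{6}$$

**Step 3: characteristic 0 is impossible.** In characteristic 0, take $\alpha=1+s_1^{n-1}$ and $\beta=0$. Then $\alpha^{-n}-1$ is a unit times $s_1^{n-1}$, so we may take $v=ws_1^{n-1}/(\alpha^{-n}-1)$. By additivity, (5) says that $\xi(\eta,y;w/s_1)$ is regular. Its symbol with the unit $1+s_1$ vanishes by (S1). So (6) gives $\xi=0$, contradicting Step 1.

**Step 4: $\xi$ survives adjoining $u_i^{1/p}$.** Now the characteristic is $p$. Let $X'\to X$ be the chart obtained by adjoining $u_i^{1/p}$, with divisor $D'$. Suppose that $\xi$ pulls back to zero on $D'\times Y\times\mathbb A^{d'}$.

Choose a generic point $(\eta,y,w)$ of $D\times Y\times\mathbb A^{d'}$ at which $\xi\ne0$. Let $E$ be its residue field and $c=u_i(\eta)\in E^\times$. With $\mathbf e_i$ the coordinate vector of $u_i$, put
$$b_1=\xi(\eta+T\mathbf e_i,\,y;\,cw/T),\qquad b_0=\xi(\eta,y;\,cw/T).$$

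For each $e\in\{n-1,n\}$, apply (5) with $\alpha=1$, $\beta=s_1^e\mathbf e_i$ and $v=s_1^{n-e}cw$. It says that $b_1-b_0$ becomes regular under $T=s_1^e$. Taking the transfer gives $e(b_1-b_0)\in H(E\{T\})$. This holds for two consecutive integers $e$, so $b_1-b_0\in H(E\{T\})$. By (S1) and (6),
$$(b_1,c+T)=(b_0,c+T)=\xi(\eta,y;w)\ne0.$$

On the other hand, adjoin $(c+T)^{1/p}$ to $\operatorname{Frac}E\{T\}$. Over this extension the point $\eta+T\mathbf e_i$ lifts to $D'$, so $b_1$ becomes zero. Since $c+T$ is a norm from this extension, (S3) gives $(b_1,c+T)=0$. This is a contradiction.

**Step 5: iteration.** After adjoining $u_i^{1/p}$, the pullback of $h$ has level at most $n$ and partial level at most $n-1$. By (2), its form $\xi$ is the pullback of the old one, which is nonzero by Step 4. Its level is therefore exactly $n$, by Proposition 3.3.

After adjoining $t^{1/p}$, the level is at most $pn$ and the partial level is at most $p(n-1)$. The divisor $D$ is unchanged, and by (2) the $Y$-part of $\chi_{pn}$ is the old $\xi$. So the level is exactly $pn$.

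Both operations preserve the hypothesis of the theorem. Applying them $j$ times to every coordinate gives $\ell(h_j)=p^jn$. ∎

## 5. Proof of Theorem B

### Necessity of (U)

In characteristic $p$, every finite correspondence $\Gamma$ from $U$ to $V$ satisfies
$$\Gamma\circ\mathrm{Fr}^j_U=\mathrm{Fr}^j_V\circ\Gamma^{[j]}.\tag{7}$$
Indeed, for integral $\Gamma$, both sides have the same irreducible support and the same degree over $U^{[j]}$.

Since $k$ is perfect, twisting is an autoequivalence. It preserves products, admissibility, and $\mathbb P^1$ with its points $0,1,\infty$. So (7) and the definition of a modulus give
$$a\text{ has modulus }\mathcal V\quad\Longrightarrow\quad a^{[j]}\text{ has modulus }\mathcal V^{[j]}.\tag{8}$$
Hence bounded symbols satisfy (U).

### From generators to all sections

**Lemma 5.1.** *If (U) holds, then its conclusion holds for arbitrary sections $b_i\in F_i(U_i)$ after replacing each $U_i$ by a dense open subset.*

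*Proof.* Epimorphisms of Nisnevich sheaves are surjective on function fields. After shrinking $U_i$, we can thus write $b_i=\sum_\alpha\Gamma_{i\alpha}^*a_{i\alpha}$ as a finite sum with $a_{i\alpha}\in\mathcal S_i$. For each tuple $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_r)$, condition (U) supplies pairs $\mathcal V_{i,\boldsymbol\alpha}$.

Choose a proper modulus pair $\mathcal U_i$ with interior $U_i$. After multiplying its divisor by a large integer, all the correspondences $\Gamma_{i\alpha_i}:\mathcal U_i\to\mathcal V_{i,\boldsymbol\alpha}$ are admissible. This is because each component is finite over $U_i$, so its closure meets the target boundary only over the source boundary.

By (7),
$$\varphi(\boxtimes_i b_i^{[j_i]})=\sum_{\boldsymbol\alpha}\Big(\prod_i\Gamma_{i\alpha_i}^{[j_i]}\Big)^*\varphi(\boxtimes_i a_{i\alpha_i}^{[j_i]}).$$
Every term has modulus $\boxtimes_i\mathcal U_i^{[j_i]}$. ∎

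### Boundedness

Assume that $k$ has characteristic 0 or that (U) holds. Let $a_i$ have modulus $(\bar V_i,R_i)$. We verify (W) for $\varphi(\boxtimes a_i)$.

Take a curve $C/E$, maps $\rho_i:C\to\bar V_i$, and $f\equiv1\bmod\sum\rho_i^*R_i$ as in (W). By (S1) and (S2), it suffices to show
$$(\varphi(\rho_1^*a_1\otimes\dots\otimes\rho_r^*a_r),\,f)_P=0\tag{9}$$
at each point $P$ of $\sum\rho_i^*R_i$. Put $m_i=v_P(\rho_i^*R_i)$ and $m=\sum m_i\geq1$.

Since $k$ is perfect, $\mathcal O_{C,P}$ is the local ring of a chart $X$ at the generic point of an irreducible divisor $D=\{t=0\}$. After shrinking $X$, the $\rho_i$ extend to $X$ with $\rho_i^*R_i=m_iD$. Put
$$b_i=\rho_i^*a_i\in F_i(X[1/t^{m_i}]),\qquad\tau=\prod_it_i^{m_i},\qquad h=\varphi(\boxtimes b_i)\in H(X^r[1/\tau]),$$
where $t_i$ is the function $t$ on the $i$-th factor.

Fix $i$ with $m_i\ge1$. Regard $h$ as a section on $X[1/t]\times Y$, where $Y=\prod_{l\ne i}X[1/t^{m_l}]$. By Corollary 3.4, $b_i(x')-b_i(x)\in F_i(A)$ for $t^{m_i}$-close points $x,x'$. The other $b_l$ are regular on $Y$. Multilinearity and naturality of $\varphi$ therefore give $\ell_X(h)\le m_i$.

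We claim that $\ell(h)=\ell_X(h)$. In characteristic 0 this is Theorem 4.1.

In characteristic $p$, take the pairs $\mathcal U_l$ supplied by Lemma 5.1. By Lemma 3.2, levels do not change if we shrink $Y$ to a dense open subset and $X$ around the generic point of $D$. So we may assume that $Y$ lies in the product of the interiors of the $\mathcal U_l$ for $l\neq i$. We may also assume that $X$ maps to the total space of $\mathcal U_i$, pulling its divisor back to at most $ND$ for some $N\geq1$. Twist this map and apply Corollary 3.4 to get $\ell(h_j)\le N$ for every $j$. Theorem 4.1 now proves the claim.

Thus $h$ is $\tau$-controlled near every generic point of $\{\tau=0\}\subset X^r$. By Lemma 3.2 it is $\tau$-controlled. Pulling back along the diagonal shows that $\varphi(b_1\otimes\dots\otimes b_r)$ has level at most $m$. Proposition 3.5 gives (9). ∎

## 6. Proof of Theorem A

**Proposition 6.1 (boundedness descends).** *Let $\pi_l:\bigotimes_{i\in I_l}F_i\to G_l$ be epimorphisms with all $F_i,G_l\in\mathbf{RSC}$. Let $\psi:\bigotimes_lG_l\to H$ be a symbol. If $\varphi=\psi\circ\bigotimes_l\pi_l$ is bounded, then so is $\psi$.*

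*Proof.* By Theorem B we may assume that the characteristic is $p$. The sections $g_l=\pi_l(\boxtimes_{i\in I_l}a_i)$ generate $G_l$. Choose a modulus $\mathcal V_i$ for each $a_i$, and put $\mathcal W_l=\boxtimes_{i\in I_l}\mathcal V_i$. By (8) and boundedness of $\varphi$, the section
$$\psi(\boxtimes_lg_l^{[j_l]})=\varphi(\boxtimes_l\boxtimes_{i\in I_l}a_i^{[j_l]})$$
has modulus $\boxtimes_l\mathcal W_l^{[j_l]}$. So $\psi$ satisfies (U). ∎

**Associativity.** Put $G_l=(F_i:i\in I_l)_{\rm RSC}$. A bounded symbol on the $G_l$ gives a bounded symbol on the $F_i$ by composition. Conversely, a bounded symbol on the $F_i$ factors uniquely through $\bigotimes G_l$ by Lemma 2.1, and the resulting symbol is bounded by Proposition 6.1. The two sheaves in Theorem A therefore corepresent the same functor on $\mathbf{RSC}$, and the canonical map is an isomorphism.

**Unit and coherence.** The isomorphism $\mathbb Z\otimes F\to F$ is a bounded symbol, so $\mathbb Z\odot F=F$. Every iterated $\odot$-product is a quotient of the corresponding $\otimes$-product. The associativity, symmetry and unit isomorphisms are induced from those of $\mathbf{NST}$, so they inherit the coherence axioms.

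**Internal Hom.** Consider all reciprocity subsheaves $F'\subset\underline{\operatorname{Hom}}_{\mathbf{NST}}(G,H)$ for which evaluation $F'\otimes G\to H$ is bounded. Let $[G,H]\in\mathbf{RSC}$ be their sum.

Evaluation is bounded on $\bigoplus F'$, because the components of a section inherit its modulus. By Proposition 6.1 it is bounded on the quotient $[G,H]$. So every map $F\to[G,H]$ gives a bounded symbol.

Conversely, suppose $F\otimes G\to H$ is bounded. By Proposition 6.1, the image of $F$ in $\underline{\operatorname{Hom}}_{\mathbf{NST}}(G,H)$ is one of the $F'$. Hence
$$\operatorname{Hom}(F\odot G,H)=\operatorname{Hom}(F,[G,H]).$$
In particular, $-\odot G$ preserves all colimits. ∎

## 7. Consequences

Write $h_0(\mathcal V)=\omega h_0^\square\mathbb Z_{\rm tr}(\mathcal V)$ for the Suslin homology sheaf with modulus. Put $\mathbb G_a^+=(\mathbb P^1,2\infty)/\{0\}$ and $\mathbb G_m^+=(\mathbb P^1,0+\infty)/\{1\}$. In characteristic $\ne2$, [K, Theorems 3.9 and 5.7] give
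$$h_0(\mathbb G_a^+\boxtimes\mathbb G_a^+)\cong\mathbb G_a\oplus\Omega^1,\qquad h_0(\mathbb G_a^+\boxtimes(\mathbb G_m^+)^{\boxtimes q})\cong\Omega^q.\tag{10}$$
The second isomorphism is induced by $a\operatorname{dlog}\mathbf b:=a\operatorname{dlog}b_1\wedge\dots\wedge\operatorname{dlog}b_q$.

**Corollary 7.1.** *Suppose that $k$ has characteristic 0.*

1. *$F_1\odot\dots\odot F_r$ is the largest quotient of $\bigotimes F_i$ lying in $\mathbf{RSC}$.*
2. *For cube-invariant $G_i$, we have $\omega h_0^\square(\bigotimes G_i)\cong\omega G_1\odot\dots\odot\omega G_r$. In particular, for all proper modulus pairs,*
$$h_0(\mathcal V\boxtimes\mathcal W)\cong h_0(\mathcal V)\odot h_0(\mathcal W).$$
3. *With $q=q_1+\dots+q_r$,*
$$\Omega^{q_1}\odot\dots\odot\Omega^{q_r}\cong\bigoplus_{i=0}^{r-1}(\Omega^{q+i})^{\oplus\binom{r-1}{i}}.$$

*Proof.* Part 1 follows from Theorems A and B and Lemma 2.1.

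For part 2, put $F_i=\omega G_i$. Both sides are reciprocity quotients of $\bigotimes F_i$. The maps $G_i\to\tilde F_i$ give a map of quotients in one direction, and part 1 gives its inverse.

By part 2 and (10), $\Omega^q\cong\mathbb G_a\odot\mathbb G_m^{\odot q}$ and $\mathbb G_a\odot\mathbb G_a\cong\mathbb G_a\odot(\mathbb Z\oplus\mathbb G_m)$. Associativity gives $\mathbb G_a^{\odot r}\cong\mathbb G_a\odot(\mathbb Z\oplus\mathbb G_m)^{\odot(r-1)}$, and part 3 follows. ∎

By part 2 and [K, Theorem 3.5], the boundedness hypothesis in Koizumi's theorem on Steinberg relations is unnecessary in characteristic 0.

In characteristic $p$, let $C^{-1}:\Omega^q\to\Omega^q/d\Omega^{q-1}$ be the inverse Cartier operator. It is a morphism of reciprocity sheaves (see [K, §1.5]) sending $a\operatorname{dlog}\mathbf b$ to $a^p\operatorname{dlog}\mathbf b$. Put $B_1=d\Omega^{q-1}$, $B_{j+1}/B_1=C^{-1}(B_j)$ and $B_\infty=\bigcup B_j$.

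**Corollary 7.2.** *In characteristic $p>2$, for $q\geq1$, we have $\mathbb G_a\odot\mathbb G_m^{\odot q}\cong\Omega^q/B_\infty$.*

As I recall, the observation that $B_\infty$ dies in such products goes back to [IR] and [RSY]. Theorem B shows that nothing more dies.

*Proof.* By (10) and Theorem A, the product is $\Omega^q/N$ for some subsheaf $N$. The Frobenius endomorphism of $\mathbb G_a$ acts on it by $a\operatorname{dlog}\mathbf b\mapsto a^p\operatorname{dlog}\mathbf b$.

Work over a function field, and let $\beta$ be a wedge of $q-1$ logarithmic differentials. Apply this endomorphism to the relation $(a\operatorname{dlog}a+(1-a)\operatorname{dlog}(1-a))\wedge\beta=0$. We get $dQ(a)\wedge\beta\in N$, where $Q\in\mathbb F_p[X]$ is the reduction of $(X^p+(1-X)^p-1)/p$.

The polynomial $Q$ has degree at most $p-1$ and lowest term $-X$, so $\sum_{\zeta\in\mathbb F_p^\times}\zeta^{-1}Q(\zeta a)=a$. Thus $da\wedge\beta\in N$, and $B_1\subset N$ by (P). Iterating the endomorphism gives $B_\infty\subset N$.

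Conversely, test the symbol $a\operatorname{dlog}\mathbf b\in\Omega^q/B_\infty$ on the coordinate sections, which generate $\mathbb G_a$ and $\mathbb G_m$. Frobenius in any $b_i$ kills it. Frobenius in $a$ acts by the sheaf endomorphism $C^{-1}$, which preserves moduli. By (10), all these sections have modulus $(\mathbb P^1,2\infty)\boxtimes(\mathbb P^1,0+\infty)^{\boxtimes q}$. So (U) holds, the symbol is bounded, and $N\subset B_\infty$. ∎

In particular, in odd characteristic the symbol $a\operatorname{dlog}b\in\Omega^1$ is not bounded in our sense. So condition (U) cannot be dropped from Theorem B.
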